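\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\cn}{\mathcal N}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\NN}{\mathsf N}
\newcommand{\tw}{\tilde\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\sinc}{\operatorname{sinc}}
\allowdisplaybreaks

\title[The local index formula beyond finite summability]{The local index formula in semifinite von Neumann algebras beyond finite summability}
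\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We remove finite summability from the even semifinite local index formula of Carey, Phillips, Rennie and Sukochev. With Riesz means in place of zeta functions, the formula holds whenever the smoothness of the algebra matches the growth of the spectrum. For quasi-analytic spectral triples a local formula holds with no restriction on growth at all. The first result is sharp for the smooth and Gevrey classes, and the second fails for every class that is not quasi-analytic. In particular, below any superpolynomial growth bound there is a $QC^\infty$ spectral triple with a projection of index one all of whose local terms vanish.
\end{abstract}

\maketitle

\section{Introduction}

The local index formula of Connes and Moscovici \cite{CM} computes the index pairing of a spectral triple from traces $\tau(\gamma T g(\D^2))$, where $T$ is a polynomial in $\D$ and elements of the algebra. Higson gave a second proof \cite{H}. Carey, Phillips, Rennie and Sukochev extended the formula to semifinite von Neumann algebras \cite{CPRS2,CPRS3} and identified its cocycle with the Chern character \cite{CPRS4}. The nonunital case is in \cite{CGRS}.

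All of these theorems assume finite summability in some form. This excludes, for instance, the reduced $C^*$-algebras of nonamenable groups in the type I setting \cite{Co2}. For $\theta$-summable triples the index is computed by the entire cocycles of \cite{Co1,JLO}. In those cocycles the functions of $\D$ stay interlaced with the commutators, and we know of no earlier local formula in infinite dimensions.

This paper determines how far the main theorem of \cite{CPRS3} extends. We measure smoothness by a weight $\omega$. The choice $\omega(t)=\log(1+t)$ gives $QC^\infty$, and $\omega(t)=t^\alpha$ gives Gevrey classes. We measure growth by the counting function $n_\D$ of $|\D|$. There are three results.
\begin{enumerate}
\item The formula of \cite{CPRS3}, with the same coefficients and with Riesz means as cut-offs, holds when $\liminf\log n_\D/\omega<\infty$.
\item If $\int^\infty\omega(t)t^{-2}dt=\infty$, a formula with the same terms holds whatever the growth. This covers every analytic spectral triple, $\theta$-summable or not.
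\item If the integral converges, the index can be nonzero while every local term vanishes, already in $\mathcal B(\HH)$. For the smooth and Gevrey classes this happens as soon as the growth condition in (1) is given up.
\end{enumerate}
The cochains in (1) and (2) are asymptotically $(b,B)$ cocycles.

Two questions are left open. For weights just short of quasi-analyticity, such as $t/\log^3t$, we show that a growth restriction is needed but do not find the exact one. We also do not identify our cochains with a class in entire cyclic cohomology.

Section 2 fixes notation, and Section 3 proves an index formula for compactly supported cut-offs. The main theorem is stated in Section 4. Its index formulae are proved in Section 5, the cocycle property in Section 6, and the counterexamples in Section 7.

Several ideas are borrowed. The deformation in Section 3 is that of \cite[Section 5.1]{CPRS3}, which follows Getzler \cite{G}. The operator $L_s$ used there is the spectral localizer of \cite{LS}. Compactly supported cut-offs appear in spectral flow formulae in \cite{ACS}, and in the study of $\theta$-summable characters in \cite{Pu}. Lemma \ref{CT} is an estimate of Combes--Thomas type \cite{CT}. The algebra in Section 6 is that of the resolvent cocycle in \cite[Section 6]{CPRS3}. The nearest negative result is that of Goffeng, Mesland and Rennie \cite{GMR}, who show that Moscovici's ansatz for \emph{twisted} triples can vanish while the index does not. Our examples are untwisted, come from indeterminate moment problems, and rule out every formula built from local terms.

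\section{Definitions and Background}

Let $\cn$ be a semifinite von Neumann algebra on a separable Hilbert space $\HH$, with faithful normal semifinite trace $\tau$. The \emph{rank} of $T\in\cn$ is the trace of its range projection, so $\|T\|_1\le\|T\|\operatorname{rank}T$.

An even spectral triple $(\A,\HH,\D)$ consists of a unital $*$-algebra $\A\subset\cn$, a self-adjoint $\D$ affiliated with $\cn$ with $\tau$-compact resolvent, and a grading $\gamma\in\cn$ that commutes with $\A$ and anticommutes with $\D$. Each $a\in\A$ preserves $\dom\D$, and $da=[\D,a]$ is bounded. No summability is assumed. The counting function
$$n_\D(\lambda)=\tau\big(1_{[0,\lambda]}(|\D|)\big)$$
is finite, and is otherwise arbitrary. Throughout, $\NN$ denotes a nondecreasing function $[0,\infty)\to[1,\infty)$.

From \cite[Section 3]{CPRS3} we use that $\Ind(\D^+)$ is locally constant under bounded odd self-adjoint perturbations. We also use the McKean--Singer formula
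\begin{equation}\label{MS}
\tau(\gamma f(\D))=f(0)\Ind(\D^+),
\end{equation}
for continuous even $f$ with $f(\D)$ trace class. (The case $f(0)=0$ follows by linearity.) For a projection $p\in\A$, the same results in $p\cn p$ apply to $\Ind(p\D^+p)$.

We write $T^{(n)}$ for the $n$-fold commutator of $T$ with $\D^2$. For a multi-index $k=(k_1,\dots,k_m)$ put $|k|=\sum k_i$ and
$$\alpha(k)^{-1}=k_1!\cdots k_m!\,(k_1+1)(k_1+k_2+2)\cdots(|k|+m).$$
The operators $b$, $B$ are those of \cite{CPRS3}. The Chern character of $p$ is given by $Ch_0(p)=p$ and, for even $m\ge2$,
$$Ch_m(p)=(-1)^{m/2}\frac{m!}{2(m/2)!}(2p-1)\otimes p^{\otimes m}.$$

The following weights are a variant of those of \cite{BMT}.

\begin{defn}
A \emph{weight} is a finite function $\omega(t)=\int_0^t\nu(u)\,du/u$, where $\nu>0$ is nondecreasing and $\nu(u)/u$ is nonincreasing. Put
$$\kappa\omega(t)=\int_1^\infty\omega(tu)u^{-2}du .$$
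The weight is \emph{quasi-analytic} if $\kappa\omega(1)=\infty$. It is \emph{strong} if $\kappa\omega=O(\omega)$ at infinity.
\end{defn}

A weight is increasing, concave and subadditive, and $\omega(e^t)$ is convex. Also $\nu\le\omega$, and $\omega(t)\ge\nu(1)\log t$ for $t\ge1$. The weights $\log(1+t)$ and $t^\alpha$, $0<\alpha<1$, are strong. The choice $\nu(t)=t/\log^a(e^a+t)$ gives $\omega\sim t/\log^at$, which is quasi-analytic for $0<a\le1$.

\begin{defn}
Let $E_i=1_{[i,i+1)}(|\D|)$. An operator $T\in\cn$ is \emph{$\omega$-smooth} if
$$\sup_{i,j}e^{c\,\omega(|i-j|)}\|E_iTE_j\|<\infty\quad\text{for every }c>0 .$$
The triple is $QC^\omega$ if $a$ and $da$ are $\omega$-smooth for all $a\in\A$.
\end{defn}

On $E_i\cn E_j$ the derivation $\delta=[|\D|,\cdot\,]$ differs from the scalar $i-j$ by a map of norm at most $1$. Hence $QC^\omega$ is $QC^\infty$ for $\omega=\log(1+t)$. For $\omega=t^\alpha$ the condition reads $\|\delta^k T\|\le C_\eps\eps^kk!^{1/\alpha}$ for all $\eps>0$. An \emph{analytic} operator, one with $\|\delta^kT\|\le C^{k+1}k!$, is $\omega$-smooth for every weight $\omega=o(t)$. These include quasi-analytic weights.

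An $\omega$-smooth $T$ preserves $\HH_\infty=\bigcap_n\dom\D^n$. If $h$ is bounded and $|h(x)-h(y)|\le c\,\omega(|x-y|)$, then
\begin{equation}\label{conj}
\|e^{h(|\D|)}Te^{-h(|\D|)}\|\le e^{2c\,\omega(1)}\sum_{j\in\Z}e^{c\,\omega(|j|)}\sup_i\|E_{i+j}TE_i\|<\infty .
\end{equation}
To see this, replace $h(|\D|)$ by $\sum h(i)E_i$ and sum over the diagonals of $T$.

\begin{defn}
The \emph{local terms} of a projection $p$ in a $QC^\omega$ triple are the numbers $\tau(\gamma\,w(p,\D)\,g(\D))$, where $w$ is a noncommutative polynomial and $g$ is a bounded Borel function of compact support.
\end{defn}

Each zeta function in \cite{CM,CPRS3}, evaluated on $p$ in its half-plane of convergence, is a limit of local terms.

\section{An Index Formula for Compactly Supported Cut-offs}

This section needs neither smoothness nor summability. Fix a projection $p\in\A$, and put $Q=2p-1$, $\beta=\|dp\|$ and $V=-(dp)Q$. For $w\in[0,1]$ and $s\in\R$ let
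$$\D_w=\D+wV,\qquad L_{w,s}=\D_w+s\gamma Q,\qquad L_s=L_{0,s}.$$
Then $\D_1=p\D p+(1-p)\D(1-p)$ and
\begin{equation}\label{square}
L_{w,s}^2=\D_w^2+s^2-2s(1-w)\gamma\,dp .
\end{equation}

\begin{lemma}\label{count}
The projection $1_{[0,\lambda]}(|L_{w,s}|)$ has trace at most $n_\D(\lambda+2\beta)$. It is zero if $|s|>\lambda+2\beta$.
\end{lemma}

\begin{proof}
For a unit vector $\xi$ in its range, \eqref{square} gives $\lambda^2\ge\|\D_w\xi\|^2+s^2-2|s|\beta$. Hence $|s|\le\lambda+2\beta$ and $\|\D\xi\|\le\lambda+2\beta$. So the range meets that of $1_{(\lambda+2\beta,\infty)}(|\D|)$ only in $0$, and the projection is subequivalent to $1_{[0,\lambda+2\beta]}(|\D|)$.
\end{proof}

\begin{prop}\label{flow}
For every even bounded Borel function $F$ of compact support,
$$\Big(\Ind(p\D^+p)-\tfrac12\Ind(\D^+)\Big)\int_\R F(y)\,dy=\frac12\int_\R\tau\big(\gamma QF(L_s)\big)\,ds .$$
\end{prop}

\begin{proof}
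By Lemma \ref{count} and dominated convergence we may assume $F\in C_c^\infty$. Write $F(y)=\int\hat F(t)e^{ity}dt$. The norm derivative of $F$ at $L=L_{w,s}$ in a bounded self-adjoint direction $X$ is
$$F'_L(X)=i\int\hat F(t)\int_0^te^{i(t-u)L}Xe^{iuL}\,du\,dt .$$
The operators $F(L_{w,s})$ have uniformly bounded rank. So do their difference quotients and the norm limits of these. Thus $(w,s)\mapsto F(L_{w,s})$ is $C^1$ in trace norm.

We claim that $\tau(XF'_L(X'))$ is symmetric in $X$ and $X'$. Let $e$ be the spectral projection of $L$ for a compact interval containing the support of $F$ in its interior. If $X=e^\perp Xe^\perp$ then $F(L+\eps X)=F(L)$ for small $\eps$. Hence for every $X$,
$$e^\perp F_L'(X)e^\perp=F'_L(e^\perp Xe^\perp)=0 .$$
We may therefore subtract from $X$ and $X'$ their compressions by $e^\perp$. What remains is trace class, and the substitution $u\mapsto t-u$ proves the claim.

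It follows that $\partial_w\tau(\gamma QF(L_{w,s}))=\partial_s\tau(VF(L_{w,s}))$. Both traces vanish for large $|s|$, so $\int\tau(\gamma QF(L_{w,s}))\,ds$ does not depend on $w$. At $w=1$ we have $L_{1,s}^2=\D_1^2+s^2$. By \eqref{MS} on $p\HH$ and on $p^\perp\HH$, the integrand is then
$$\big(\Ind(p\D^+p)-\Ind(p^\perp\D^+p^\perp)\big)F(s).$$
The sum of these two indices is $\Ind(\D_1^+)=\Ind(\D^+)$.
\end{proof}

\section{Statement of the Main Result}

Let $\Lambda\ge1$, and let $P$ be a real polynomial with $\int_{-\Lambda}^\Lambda P(s^2)\,ds=1$. For even $m$ put $\eta_m=2^m(m/2)!/m!$ and
$$g_{m,n}(x)=\eta_m\int_{\{s\,:\,x+s^2\le\Lambda^2\}}s^mP^{(m+n)}(x+s^2)\,ds\qquad(x\ge0).$$
Define cochains on $\A$ by
\begin{equation}\label{phi}
\phi^{P,\Lambda}_m(a_0,\dots,a_m)=\sum_k\alpha(k)\,\tau\Big(\gamma a_0(da_1)^{(k_1)}\cdots(da_m)^{(k_m)}g_{m,|k|}(\D^2)\Big).
\end{equation}
Only the terms with $m+|k|\le\deg P$ occur.

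The basic example is $P$ a multiple of $(1-x/\Lambda^2)^K$. Then $g_{0,0}$ is the Riesz mean
$$f(x)=(1-x/\Lambda^2)_+^{K+1/2}.$$
Differentiation gives $g_{0,n}=f^{(n)}$ for $n\le K$. Since $\eta_{m+2}(m+1)/2=\eta_m$, integration by parts gives $g_{m+2,n}=-g_{m,n+1}$ for $m+n+2\le K$. So \eqref{phi} becomes the \emph{Riesz cochain of order $K$},
\begin{equation}\label{riesz}
(-1)^{m/2}\sum_{|k|\le K-m}\alpha(k)\,\tau\Big(\gamma a_0(da_1)^{(k_1)}\cdots(da_m)^{(k_m)}f^{(|k|+m/2)}(\D^2)\Big).
\end{equation}
With $(1+x)^{-z}$ in place of $f$, these are the sums of zeta functions of \cite{CPRS3}.

\begin{thm}[Even Local Index Theorem without Summability]\label{main}
Let $\omega$ be a weight. In $1)$ and $2)$, let $(\A,\HH,\D)$ be an even semifinite $QC^\omega$ spectral triple and $p\in\A$ a projection.

$1)$ Fix $\sigma\ge1$, and let $\phi^\Lambda$ be the Riesz cochain of order $K=\lceil4\sigma\nu(\Lambda)\rceil$. As $\Lambda\to\infty$,
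$$\Ind(p\D^+p)=\sum_{m\ \mathrm{even}}\phi^\Lambda_m(Ch_m(p))+O\big(n_\D(2\Lambda)e^{-\sigma\omega(\Lambda)}\big).$$
For each even $m$ and all $a_0,\dots,a_{m+1}\in\A$,
$$(b\phi^\Lambda_m+B\phi^\Lambda_{m+2})(a_0,\dots,a_{m+1})=O\big(\Lambda^2n_\D(2\Lambda)e^{-\sigma\omega(\Lambda)}\big).$$
If $\liminf_{\lambda\to\infty}\log n_\D(\lambda)/\omega(\lambda)<\infty$ and $\sigma$ is large, these errors tend to zero along a sequence $\Lambda\to\infty$.

$2)$ Let $\omega$ be quasi-analytic and let $\NN$ be arbitrary. There are pairs $(P_j,\Lambda_j)$, depending only on $\omega$ and $\NN$, such that whenever $n_\D=O(\NN)$,
$$\Ind(p\D^+p)=\lim_{j\to\infty}\sum_{m\ \mathrm{even}}\phi_m^{P_j,\Lambda_j}(Ch_m(p)),$$
and $b\phi_m^{P_j,\Lambda_j}+B\phi_{m+2}^{P_j,\Lambda_j}\to0$ pointwise for each even $m$.

$3)$ Suppose that $\omega$ is not quasi-analytic. Then there is an even $QC^\omega$ spectral triple in $(\mathcal B(\HH),\Tr)$, with a projection $p$, such that $\Ind(p\D^+p)=1$ and every local term of $p$ is zero. If $\kappa^2\omega=\kappa(\kappa\omega)$ is finite and $\log\NN/\kappa^2\omega\to\infty$, the triple can be chosen with $n_\D=O(\NN)$.
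\end{thm}

In $1)$ and $2)$ we shall also see that $g_{m,n}\to0$ uniformly for each $(m,n)\ne(0,0)$. So, as with the residues of \cite{CPRS3}, no term of degree $m\ge2$ sees a bounded part of the spectrum in the limit.

Say that the index is \emph{locally determined for $(\omega,\NN)$} if, among $QC^\omega$ triples with $n_\D=O(\NN)$, projections with the same local terms have the same index.

\begin{cor}
$a)$ For a strong weight, the index is locally determined for $(\omega,\NN)$ if and only if $\liminf\log\NN/\omega<\infty$. For $QC^\infty$ triples this says that $\NN$ is polynomially bounded along a sequence.

$b)$ For any weight, the index is locally determined for $(\omega,\NN)$ for every $\NN$ if and only if $\omega$ is quasi-analytic.
\end{cor}

\begin{proof}
Sufficiency follows from $1)$ and $2)$. For necessity, the projection in $3)$ has the same local terms as the zero projection, and $\kappa^2\omega=O(\omega)$ when $\omega$ is strong.
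\end{proof}

\begin{rem*}
Let a discrete group $\Gamma$ act properly on a tree of bounded degree with root $v_0$, and let $\HH=\ell^2(\text{vertices})\oplus\ell^2(\text{edges})$. Following \cite{JV}, let $\D$ exchange each vertex $v\ne v_0$ with the adjacent edge towards $v_0$, with coefficient $d(v,v_0)$. For $a\in\C\Gamma$, the operators $a$ and $da$ are bounded and have only finitely many nonzero diagonals. Since $n_\D$ grows at most exponentially, part $1)$ applies with $\omega(t)=t$. If $\Gamma$ is nonamenable, no finitely summable $\D$ exists on this representation \cite{Co2}.
\end{rem*}

\section{The Local Index Formula}

Keep the notation of Section 3, and put
$$\Delta_s=\D^2+s^2,\qquad W_s=-2s\gamma\,dp,\qquad e_s=1_{[0,\Lambda^2]}(\Delta_s).$$
Thus $L_s^2=\Delta_s+W_s$. We shall replace the spectral cut-off of $L_s$ in Proposition \ref{flow} by $e_s$, and then expand. Constants $C$ are independent of $s$, $P$ and $\Lambda$.

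\subsection{Comparing the Two Spectral Resolutions}

\begin{lemma}\label{CT}
Let $\Pi_l=1_{[l,l+1)}(|L_s|)$ and $Y=\Delta_s^{1/2}$. For every $c>0$, the norm $\|e^{c\,\omega(|Y-l|)}\Pi_l\|$ is bounded uniformly in $s\in\R$ and $l=0,1,2,\dots$.
\end{lemma}

\begin{proof}
Let $\rho=\exp\min\{M,c\,\omega(|Y-l|)\}$. The map $x\mapsto(x^2+s^2)^{1/2}$ is $1$-Lipschitz, so \eqref{conj} gives $\|\rho W_s\rho^{-1}\|\le C_1|s|$, with $C_1$ independent of $M$, $s$, $l$. From
$$(Y^2-l^2)\Pi_l=\Pi_l(L_s^2-l^2)\Pi_l-W_s\Pi_l$$
we get $\|\rho(Y^2-l^2)\Pi_l\|\le(2l+1+C_1|s|)\|\rho\Pi_l\|$.

Let $R=8+4C_1$, and let $E$ be the spectral projection of $Y$ for $\{|y-l|\ge R\}$. On this part of the spectrum $y\ge|s|$ and $y+l\ge1$, so $|y^2-l^2|\ge R(|s|+l+1)/2$. Hence $\|\rho E\Pi_l\|\le\frac12\|\rho\Pi_l\|$. Since $\|\rho E^\perp\|\le e^{c\,\omega(R)}$, we conclude that $\|\rho\Pi_l\|\le2e^{c\,\omega(R)}$. Now let $M\to\infty$.
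\end{proof}

\subsection{Polynomial Expansion of the Index}

For operators $T_i$ on $\HH_\infty$ and any polynomial $P$, put
$$P[T_1,\dots,T_m]_s=\sum_k\alpha(k)\,T_1^{(k_1)}\cdots T_m^{(k_m)}P^{(m+|k|)}(\Delta_s).$$
For $P(x)=x^n$ we have
\begin{equation}\label{monomial}
P[T_1,\dots,T_m]_s=\sum_{n_0+\dots+n_m=n-m}\Delta_s^{n_0}T_1\Delta_s^{n_1}\cdots T_m\Delta_s^{n_m}.
\end{equation}
Indeed, compare coefficients in the identity of formal power series in $t$
$$\int\limits_{0\le u_1\le\dots\le u_m\le1}\hspace{-6mm}e^{tu_1\Delta_s}T_1e^{t(u_2-u_1)\Delta_s}\cdots T_me^{t(1-u_m)\Delta_s}du=\sum_k\alpha(k)t^{|k|}T_1^{(k_1)}\cdots T_m^{(k_m)}e^{t\Delta_s},$$
which follows from $e^{u\Delta_s}Te^{-u\Delta_s}=\sum_n u^nT^{(n)}/n!$.

All our errors are controlled by
$$\eps_{c,r}(P,\Lambda)=\sup_{y\ge0}\ n_\D\big(\min\{y,\Lambda\}+r\big)\,|P(y^2)|\,e^{-c\,\omega(|y-\Lambda|)}.$$

\begin{prop}\label{master}
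Let $r=2\beta+1$ and $c>0$. If $\int_{-\Lambda}^\Lambda P(s^2)\,ds=1$, then
$$\Big|\Ind(p\D^+p)-\sum_{m\ \mathrm{even}}\phi_m^{P,\Lambda}(Ch_m(p))\Big|\le C\Lambda\,\eps_{c,r}(P,\Lambda).$$
\end{prop}

\begin{proof}
By \eqref{monomial}, $P(L_s^2)=\sum_mP[W_s,\dots,W_s]_s$ on $\HH_\infty$, where the $m$-th term has $m$ entries. For odd $m$ this term is odd in $s$. For even $m$, since $\gamma$ anticommutes with $dp$, it equals $(-1)^{m/2}(2s)^mP[dp,\dots,dp]_s$. Comparing with \eqref{phi} gives
$$\frac12\int\tau\big(\gamma QP(L_s^2)e_s\big)ds=\sum_{m\ \mathrm{even}}\phi_m^{P,\Lambda}(Ch_m(p))-\frac12\tau\big(\gamma g_{0,0}(\D^2)\big).$$
The last trace is $\Ind(\D^+)$, by \eqref{MS}. Let $\Pi=1_{[0,\Lambda]}(|L_s|)$, and apply Proposition \ref{flow} to $F(y)=P(y^2)1_{[-\Lambda,\Lambda]}(y)$. The quantity to be estimated is then at most
$$\frac12\int_{|s|\le\Lambda+2\beta}\big\|P(L_s^2)\big(\Pi^\perp e_s-\Pi e_s^\perp\big)\big\|_1\,ds .$$

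Multiply on the left by $\sum_l\Pi_l$. The operator $\Pi_l\Pi^\perp e_s$ vanishes unless $l>\Lambda-1$, and has rank at most $n_\D(\Lambda)$. The operator $\Pi_l\Pi e_s^\perp$ vanishes unless $l\le\Lambda$, and has rank at most $n_\D(l+1+2\beta)$ by Lemma \ref{count}. In both cases the rank is at most $n_\D(\min\{y,\Lambda\}+r)$ for every $y\in[l,l+1)$.

By Lemma \ref{CT}, both operators have norm $O(e^{-c'\omega(|l-\Lambda|)})$ for any $c'$. Take $c'=c+2/\nu(1)$. Then the sum over $l$ of the trace norms is at most $C\eps_{c,r}(P,\Lambda)$, and integration in $s$ finishes the proof.
\end{proof}

\subsection{Riesz Means}\label{secriesz}

Let $K=\lceil4\sigma\nu(\Lambda)\rceil$, and let $P$ be the normalised multiple of $(1-x/\Lambda^2)^K$.

\begin{lemma}\label{rieszest}
There is $c>0$ such that, for all fixed $l\ge0$ and $r>0$,
$$\Lambda^{l+1}\eps_{c,r}(P^{(l)},\Lambda)=O\big(n_\D(2\Lambda)e^{-\sigma\omega(\Lambda)}\big).$$
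\end{lemma}

\begin{proof}
Put $u=|1-y^2/\Lambda^2|$, $d=|y-\Lambda|$ and $R=\Lambda/3$. Then $u\le(d/R)\max\{1,d/R\}$. Take $c=6(4\sigma+1/\nu(1))$, so that $c\ge6K/\nu(\Lambda)$.

If $d\le R$, then $\omega(R)-\omega(d)\le\nu(\Lambda)\log(R/d)$. Hence $u^K\le e^{-4\sigma(\omega(R)-\omega(d))}$.

If $d\ge R$, then $\omega(d)-\omega(R)\ge\nu(R)\log(d/R)\ge\frac13\nu(\Lambda)\log(d/R)$. Hence $u^K\le e^{c(\omega(d)-\omega(R))}$.

In both cases
$$u^Ke^{-c\,\omega(d)}\le e^{-4\sigma\omega(R)}\le e^{-4\sigma\omega(\Lambda)/3}.$$
Similarly $\Lambda^{-K}\le e^{-4\sigma(\omega(\Lambda)-\omega(1))}$. As $\int_{-1}^1(1-v^2)^Kdv\ge1/(K+1)$, we have
$$\Lambda^{l+1}|P^{(l)}(y^2)|\le(K+1)^{l+1}\max\{u,\Lambda^{-1}\}^K .$$
Finally $K=O(\omega(\Lambda))$, so $e^{-\sigma\omega(\Lambda)/3}$ absorbs the power of $K+1$.
\end{proof}

With Proposition \ref{master}, this proves the index formula in part $1)$. The last sentence of $1)$ follows from $\omega(2\Lambda)\le2\omega(\Lambda)$ and $\log\Lambda=O(\omega(\Lambda))$. Since $K=O(\Lambda)$, for each $h\ge1$ the cut-off $f^{(h)}$ in \eqref{riesz} is $O((K/\Lambda^2)^h)$ and tends to zero uniformly.

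\subsection{Quasi-analytic Weights}\label{secqa}

We use the following solution of Bernstein's problem, due to Izumi--Kawata and Carleson (\cite{Ca}, \cite[Chapter VI]{Ko}). Let $W\ge1$ be even and continuous, and suppose that it grows faster than every polynomial, that $\log W$ is convex in $\log|y|$, and that $\int\log W(y)(1+y^2)^{-1}dy=\infty$. Then polynomials approximate every continuous compactly supported function in the norm $\sup|\cdot|/W$.

If $\omega$ is quasi-analytic then $\nu$ is unbounded. So $\omega(t)/\log t\to\infty$, and $W(y)=e^{\omega(|y|)/2}$ qualifies. Let $F\in C_c^\infty(\R)$ be real, and let $j\ge1$ and $\eps>0$. Approximate $F^{(j)}(y^2)$ by a real even polynomial, and integrate $j$ times in the variable $x=y^2$. This gives a polynomial $P$ with
\begin{equation}\label{bern}
|P^{(l)}(y^2)-F^{(l)}(y^2)|\le\eps e^{\omega(y)}\qquad(y\ge0,\ 0\le l\le j).
\end{equation}

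Now fix $F$ supported in $[-1,1]$ with $\int F(s^2)\,ds=1$. For $j\ge2$ put $F_j(x)=F(x/j^2)/j$. Choose $\Lambda_j\ge2j$, and then $\eps_j>0$, so that
$$\Lambda_j^j\,\NN(2j)\,e^{-\omega(\Lambda_j-j)}\max_{l\le j}\|F_j^{(l)}\|_\infty\le\frac1j,\qquad \eps_j\Lambda_j^{j+1}\NN(2\Lambda_j)e^{\omega(\Lambda_j)}\le\frac1j .$$
Let $P_j$ satisfy \eqref{bern} for $F_j$ and $\eps_j$. Then $\int_{-\Lambda_j}^{\Lambda_j}P_j(s^2)\,ds\to1$, and we divide $P_j$ by this integral.

Suppose $n_\D=O(\NN)$. Write $P_j^{(l)}$ as a multiple of $F_j^{(l)}$ plus an error. The first vanishes for $y>j$, and for the second we use $\omega(y)-\omega(|y-\Lambda_j|)\le\omega(\Lambda_j)$. The two choices above then give
\begin{equation}\label{qaest}
\Lambda_j^n\,\eps_{1,r}(P_j^{(l)},\Lambda_j)\to0\qquad\text{for all fixed }n,\ l,\ r .
\end{equation}
Proposition \ref{master} now proves the index formula in part $2)$. Up to a uniformly small error, $g_{m,n}(x)$ is a multiple of $\int s^mF_j^{(m+n)}(x+s^2)\,ds=O(j^{-m-2n})$. So $g_{m,n}\to0$ uniformly for $(m,n)\ne(0,0)$.

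\subsection{Recovering the Residues}

The residue formulae of \cite{CPRS3} follow from part $1)$. Let the triple be $QC^\infty$ of finite spectral dimension $q$. Take $\omega=\log(1+t)$ and $\sigma$ a large integer, so that $K=4\sigma$ for large $\Lambda$. Put $\mu=1+\Lambda^2$. Let $S(\mu)$ be the pairing of \eqref{riesz} with $Ch(p)$, with $f$ replaced by
$$f_\mu(x)=\big(1-(1+x)/\mu\big)_+^{K+1/2}=(1-1/\mu)^{K+1/2}f(x).$$
Then $S(\mu)=\Ind(p\D^+p)+O(\mu^{-1})$. With $\mathrm B$ the beta function,
$$\int_1^\infty f_\mu(x)\mu^{-z-1}d\mu=\mathrm B(z,K+\tfrac32)\,(1+x)^{-z}.$$
So for large $\operatorname{Re}z$, the pairing with $f$ replaced by $(1+x)^{-z}$ equals
$$\mathrm B(z,K+\tfrac32)^{-1}\int_1^\infty S(\mu)\mu^{-z-1}d\mu .$$
This continues holomorphically to $z=0$, with value $\Ind(p\D^+p)$. The terms with $m\ge2$ and $m+|k|>q$ are holomorphic at $0$ and carry a factor $z$, so they may be dropped. Dividing by $z$ and taking the residue gives the index formulae in parts 2) and 3) of \cite[Theorem 4.1]{CPRS3}.

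\section{The Cocycle Property}

The next estimate, with Lemma \ref{rieszest} and \eqref{qaest}, completes the proof of parts $1)$ and $2)$.

\begin{prop}
For even $m$, $a_0,\dots,a_{m+1}\in\A$ and $c>0$,
$$\big|(b\phi_m^{P,\Lambda}+B\phi_{m+2}^{P,\Lambda})(a_0,\dots,a_{m+1})\big|\le C\Lambda^3\sum_{l=m}^{m+3}\Lambda^l\,\eps_{c,1}(P^{(l)},\Lambda).$$
\end{prop}

\begin{proof}
Put $\langle T_0,\dots,T_l\rangle^P=\tau(\gamma T_0P[T_1,\dots,T_l]_se_s)$. Then
$$\phi_m(a_0,\dots,a_m)=\eta_m\int s^m\langle a_0,da_1,\dots,da_m\rangle^Pds .$$
If $X$ and $X'$ both have parity $j$, then
\begin{equation}\label{cyc}
\tau(\gamma XX'e_s)-(-1)^j\tau(\gamma X'Xe_s)=\tau(\gamma Xe_s^\perp X'e_s)-(-1)^j\tau(\gamma X'e_s^\perp Xe_s).
\end{equation}
We call \emph{edge terms} the terms arising from the right side of \eqref{cyc}, together with the boundary term in the integration by parts below. We write $\equiv$ for equality modulo edge terms.

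\emph{The algebra.} By \eqref{monomial}, inserting $1$ after each entry of $\langle T_0,\dots,T_l\rangle^P$ in turn, and summing, gives $\langle T_0,\dots,T_l\rangle^{P'}$. Hence
\begin{align*}
(B\phi_{m+2})(a_0,\dots,a_{m+1})&=\eta_{m+2}\sum_{j=0}^{m+1}(-1)^j\int s^{m+2}\langle1,da_j,\dots,da_{j-1}\rangle^Pds\\
&\equiv\eta_{m+2}\int s^{m+2}\langle da_0,\dots,da_{m+1}\rangle^{P'}ds\\
&\equiv-\eta_m\int s^m\langle da_0,\dots,da_{m+1}\rangle^Pds .
\end{align*}
The last step is integration by parts over $|s|\le s_0=(\Lambda^2-x)^{1/2}$, for each spectral value $x$ of the rightmost $\D^2$.

Since $\D$ commutes with $e_s$ and anticommutes with $\gamma$,
$$\langle da_0,\dots,da_{m+1}\rangle^P=\sum_{j=1}^{m+1}(-1)^j\langle a_0,da_1,\dots,[\D^2,a_j],\dots,da_{m+1}\rangle^P .$$
In each term use \eqref{monomial} and $\sum_{i+i'=n-1}\Delta_s^i[\D^2,a_j]\Delta_s^{i'}=\Delta_s^na_j-a_j\Delta_s^n$. For $j\le m$ the bracket becomes
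$$\langle\dots,da_{j-1},a_j\,da_{j+1},\dots\rangle^P-\langle\dots,(da_{j-1})a_j,da_{j+1},\dots\rangle^P,$$
where $da_0$ is read as $a_0$. For $j=m+1$ the first of these is replaced by $\tau(\gamma a_0P[da_1,\dots,da_m]_sa_{m+1}e_s)\equiv\langle a_{m+1}a_0,da_1,\dots,da_m\rangle^P$. By the Leibniz rule the alternating sum is the integrand of $b\phi_m$. Thus $B\phi_{m+2}+b\phi_m\equiv0$.

\emph{The edge terms.} Each edge term is the trace of a multiple operator integral of $\omega$-smooth factors $a_i$, $da_i$. Let $x_t$ be the spectral variables of $\D^2$ between consecutive factors, taken cyclically. Put $y_t=(x_t+s^2)^{1/2}$, with $s=s_0$ in the boundary term. The symbol is a product of three things:
\begin{itemize}
\item indicator functions of single variables;
\item a power $s^l$, where $l\in\{m,m+1,m+2\}$;
\item the divided difference $\int P^{(l)}(\sum u_ty_t^2)\,du$, an integral over an $l$-simplex involving $l+1$ of the variables.
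\end{itemize}
On its support, one $y_t$ is $\le\Lambda$ and one is $\ge\Lambda$.

Insert $\sum_iE_i$ at each variable. Fix a string of indices $(i_t)$ with a nonzero contribution, and let $d=\max i_t-\min i_t$. Let $I$ be the smallest closed interval containing all values of the $y_t$ on this part of the support. Every $y\in I$ satisfies
$$|y-\Lambda|\le d+1,\qquad \min_t i_t\le\min\{y,\Lambda\}.$$
So the string passes through a projection of trace at most $n_\D(\min\{y,\Lambda\}+1)$.

Extend $P^{(l)}$ from $\{y^2:y\in I\}$ to a function $G$ on $\R$ by going linearly to zero over unit intervals. Then
$$\|\hat G\|_{L^1}\le C\|G\|_{H^1}\le C(\Lambda+d)\sup_{y\in I}\big(|P^{(l)}(y^2)|+|P^{(l+1)}(y^2)|\big).$$
By Fourier inversion, the divided difference is an integral of products of unimodular functions of single variables, of total mass at most $\|\hat G\|_{L^1}$. A multiple operator integral depends only on its symbol \cite[Lemma 4.3]{ACDS}. The blocks of the factors contribute $O\big(\prod_te^{-c'\omega(|i_t-i_{t+1}|)}\big)$ for any $c'$, and $\omega(d)\le\sum_t\omega(|i_t-i_{t+1}|)$.

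Take $c'$ large and sum over the differences $i_t-i_{t+1}$. Then sum over the at most $\Lambda+1$ values of $\min i_t$. The power of $s$ and the integral over $|s|\le\Lambda$ cost at most $2\Lambda^{l+1}$. Each edge term is therefore at most $C\Lambda^{l+3}\big(\eps_{c,1}(P^{(l)},\Lambda)+\eps_{c,1}(P^{(l+1)},\Lambda)\big)$.
\end{proof}

\section{Spectral Triples with No Local Formula}

We prove part $3)$. We start from a rank one projection of index one, and cancel its local terms by infinitely many summands of index zero. The cancellation uses signed measures whose moments all vanish.

Call $\theta$ a \emph{gauge} if it is concave and increasing, $\theta(0)=0$, $\theta(t)/\log t\to\infty$, and $\kappa\theta$ is finite. Then $\kappa\theta$ is concave, $\kappa\theta\ge\theta$, and $\kappa\theta(t)/t\to0$. In this section a \emph{measure} is a real function on $\R$ with countable support, and
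$$\|\zeta\|_\theta=\sum_t|\zeta(t)|e^{\theta(|t|)} .$$
We write $\zeta\sim\zeta'$ if the two measures have the same moments.

Let $\omega$ be a weight that is not quasi-analytic. Put $\omega_n(t)=\min\{\omega(t),\eps_nt\}$ and $\tw=\sum_n\omega_n$. By dominated convergence we can choose $\eps_n>0$ with $\kappa\omega_n(1)\le2^{-n}$. Since $\omega(t)/t\to0$, the function $\tw$ is then a gauge with $\omega=o(\tw)$.

Under the additional hypothesis of $3)$, choose $t_n\uparrow\infty$ with $\log\NN\ge n^2\kappa^2\omega$ on $[t_n,\infty)$, and require also $\kappa^2\omega_n(t_n)\le2^{-n}$. Then $\kappa^2\tw\le n\kappa^2\omega+1$ on $[t_n,t_{n+1})$, so
\begin{equation}\label{small}
\kappa^2\tw=o(\log\NN).
\end{equation}

\subsection{Moving Measures without Changing Moments}

\begin{lemma}\label{sweep}
Let $\theta$ be a gauge. There are linear maps on the measures with $\|\zeta\|_\theta<\infty$ as follows.

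$a)$ For each progression $\Gamma=t_1+L\Z$, a map $S_\Gamma$ such that $S_\Gamma\zeta\sim\zeta$, $S_\Gamma\zeta$ is carried by $\Gamma$, and $\|S_\Gamma\zeta\|_\theta\le C_\Gamma\|\zeta\|_\theta$.

$b)$ For each $X\ge1$, a map $S_X$ such that $S_X\zeta\sim\zeta$, $S_X\zeta$ is carried by $\Z\cap\{|t|\ge X\}$, and $\|S_X\zeta\|_\theta\le Ce^{C\kappa\theta(X)}\|\zeta\|_\theta$.
\end{lemma}

\begin{proof}
We use Ingham's product \cite{I}. With $\sinc z=(\sin z)/z$, let
$$G_X(z)=\prod_{n\ge1}\sinc(z/z_n),\qquad z_n=\max\{X,\theta^{-1}(n/2)/e\}.$$
For $t\ge X$, exactly $\lfloor2\theta(et)\rfloor$ of the $z_n$ are at most $t$. Hence $G_X$ is entire of exponential type at most
$$\sum_n1/z_n\le\int_X^\infty2\theta(et)t^{-2}dt\le6\kappa\theta(X)/X .$$
For real $y$, each factor with $z_n\le|y|/e$ is at most $1/e$ in modulus. So
$$|G_X(y)|\le e^{1+2\theta(eX)-2\theta(|y|)} .$$

$a)$ Take $X$ so large that the type is less than $\pi/L$. For any polynomial $w$, the Whittaker--Shannon sampling theorem applied to $w\,G_X(\cdot-t_0)$ gives
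$$w(t_0)=\sum_{t\in\Gamma}w(t)\,G_X(t-t_0)\sinc\big(\pi(t-t_0)/L\big).$$
The coefficients define $S_\Gamma\delta_{t_0}$. Its norm is at most $C_\Gamma e^{\theta(|t_0|)}$, by subadditivity.

$b)$ We may assume that $X$ is large. Put $L=\lfloor X/(10\kappa\theta(X))\rfloor\ge1$ and $M=\lceil X/L\rceil\le20\kappa\theta(X)+1$. The function
$$H(z)=G_X(z)\,\sinc\Big(\frac z{ML}\Big)^{2M}\prod_{0<n<M}\Big(1-\frac{z^2}{n^2L^2}\Big)$$
has type at most $2.6/L<\pi/L$. On $\R$ the finite product is at most $e^{2M}(1+(y/ML)^2)^M$ in modulus, so $|H|\le(2e^2)^M|G_X|$. Poisson summation gives $\sum_n(-1)^nH(nL)w(nL)=0$ for all polynomials $w$. Therefore
$$\delta_0\sim u^X:=-\sum_{|n|\ge M}(-1)^nH(nL)\,\delta_{nL},\qquad\|u^X\|_\theta\le Ce^{C\kappa\theta(X)}.$$
To define $S_X$, apply $S_\Z$, and then replace each $\delta_{t_0}$ with $|t_0|<X$ by $u^{2X}(\cdot-t_0)$.
\end{proof}

\subsection{Measures with Polynomial Moments}

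\begin{lemma}\label{family}
There are a gauge $\theta\ge3\tw$, a nondecreasing unbounded function $g$, and probability measures $\rho_x$ $(x\in\Z)$ carried by $T=\{\pm\sqrt n:n\ge1\}$, with the following properties.
\begin{enumerate}
\item[(i)] $\rho_{-x}(t)=\rho_x(-t)$. The $n$-th moment of $\rho_x$ is a polynomial $m_n(x)$, and $m_1(x)=x$.
\item[(ii)] $\rho_x$ is carried by $\{|t|\ge g(|x|)\}$.
\item[(iii)] $\sum_t(1+|t-x|^2)\,e^{\tw(||t|-|x||)}\rho_x(t)\le C$.
\item[(iv)] For each integer $X\ge1$ there is a linear map $S'_X$ with $S_X'\zeta\sim\zeta$ and
$$|S'_X\zeta(t)|\le Ce^{\theta(X)}\|\zeta\|_\theta\,\rho_x(t)\qquad(t\in\R,\ |x|\le X).$$
\end{enumerate}
If $\kappa^2\tw$ is finite, we can take $g(x)=x$ and $\theta=C\kappa\tw$.
\end{lemma}

\begin{proof}
Suppose first that $\kappa^2\tw$ is finite. Let $(s_n)_{n\ge1}$ be the probability vector proportional to $e^{-2\tw(\sqrt n)}$. Put
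$$\rho_x(t)=\tfrac12(1+x/t)\,s_{t^2-x^2}\qquad(t\in T,\ |t|>|x|).$$
Then $m_{2l}(x)=\sum_ns_n(x^2+n)^l$ and $m_{2l+1}(x)=x\,m_{2l}(x)$. This gives (i), and (ii) is clear. The two points $t=\pm\sqrt{x^2+n}$ satisfy $|t|-|x|\le\sqrt n$, and together they contribute $(1+n)s_n$ to $\sum(1+|t-x|^2)\rho_x(t)$. This gives (iii). For integers $|t|>|x|$ we have $1+x/t\ge1/|t|$, so $\rho_x(t)\ge C^{-1}e^{-3\tw(|t|)}$. Hence (iv) holds with $S'_X=S_{X+1}$, formed for the gauge $3\tw$.

In general we use translates. The progressions $\Gamma_i=2^{i-1}+2^i\Z$, $i\ge1$, partition $\Z\setminus\{0\}$. Put $A_i=2+1/i$. Let $\varphi_i$ be a positive multiple of $G_X^2*e^{-A_i\tw(|\cdot|)}$, where $G_X$ is formed for the gauge $2\tw$ and has type less than $2^{-i}\pi$. By subadditivity, $\varphi_i$ lies between two positive multiples of $e^{-A_i\tw(|\cdot|)}$. Scale the $\varphi_i$ so that $\varphi_i\le C4^{-i}e^{-2\tw(|\cdot|)}$ and $\sum_i\int\varphi_i=1$. Put
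$$\rho^0_x(t)=2^i\varphi_i(t-x)\qquad(t\in\Gamma_i).$$
By Poisson summation its $n$-th moment is $\sum_i\int(x+y)^n\varphi_i(y)\,dy$. So $\rho^0_x$ satisfies (i) and (iii).

It remains to open a gap around $0$. Let $\zeta_{i,x}$ be the restriction of $\rho_x^0$ to $\{|t|<2^{i-1}\}$, so that $\zeta_{1,x}=0$. For $i\ge2$ it lives on $\Gamma_1\cup\dots\cup\Gamma_{i-1}$, whence $\|\zeta_{i,x}\|_{3\tw}\le C_ie^{-A_{i-1}\tw(|x|)}$. On the other hand,
\begin{equation}\label{lower}
\rho_x^0(t)\ge C_i^{-1}e^{-A_i\tw(|x|)-3\tw(|t|)}\qquad(t\in\Gamma_i).
\end{equation}
Form $S_{\Gamma_i}$ for the gauge $3\tw$. As $A_{i-1}>A_i$, there are integers $0=x_1<x_2<\cdots$ with $|S_{\Gamma_i}\zeta_{i,x}|\le\frac12\rho^0_x$ for $x\ge x_i$. For $x_i\le x<x_{i+1}$ put
$$\rho_x=\rho_x^0-\zeta_{i,x}+S_{\Gamma_i}\zeta_{i,x},\qquad g(x)=2^{i-1},\qquad S_x'=S_{\Gamma_i}.$$
Define $\rho_{-x}$ by reflection. Then (i)--(iii) hold. If $|x|\le X$ and $x_i\le X<x_{i+1}$, then $\rho_x\ge\frac12\rho^0_x$ on $\Gamma_i$. By \eqref{lower},
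$$|S_X'\zeta(t)|\le C_i'e^{3\tw(X)}\|\zeta\|_{3\tw}\,\rho_x(t).$$
We may choose the $x_i$ so large that $C_i'\le e^{\tw(x_i)}$ for $i\ge2$. Then (iv) holds with $\theta=4\tw$.
\end{proof}

\subsection{The Construction}

For $j\ge0$ let $u_j$ be the even part of $S_{2^j}\delta_0$, formed for the gauge $2\theta$. Let $v_j$ be the sum of $\rho_01_{\{|t|\ge2^j\}}$ and the even part of $S_{2^j}(\rho_01_{\{|t|<2^j\}})$, formed for the gauge $\theta$. Put $\chi_j=v_j-v_{j+1}$. Then $u_j$ and $\chi_j$ are even and carried by $T\cap\{|t|\ge2^j\}$, and $u_j$ is carried by $\Z$. Moreover
\begin{equation}\label{tele}
u_j\sim\delta_0,\qquad\chi_j\sim0,\qquad\sum_{j\ge0}\chi_j(t)=\rho_0(t),
\end{equation}
where the sum is finite for each $t$. With a large constant $C_0$, set
$$M_j=1+\big\lceil C_0\|\chi_j\|_\theta\|u_j\|_{2\theta}\big\rceil\le Ce^{C\kappa\theta(2^j)} .$$

\emph{An operator valued measure.} Fix $j$ and drop it from the notation. Let $\mathcal K$ have orthonormal basis $\xi_x$, $x\in\operatorname{supp}u$. Define $D\xi_x=x\xi_x$ and $\gamma_0\xi_x=\xi_{-x}$. For $t\in T$ define $\psi_t\in\mathcal K$ by
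$$\psi_t(x)=|u(x)|^{1/2},\qquad\psi_t(-x)=-\operatorname{sgn}\big(u(x)\chi(t)\big)|u(x)|^{1/2}\qquad(x>0).$$
Put
$$\Omega(t)=\frac{|\chi(t)|}{2M}\big(\psi_t\psi_t^*+\gamma_0\psi_t\psi_t^*\gamma_0\big).$$
This operator is positive, has rank at most $2$, is even in $t$, and commutes with $\gamma_0$. Its entries satisfy
$$|\Omega_{x,x'}(t)|\le M^{-1}|\chi(t)||u(x)u(x')|^{1/2},\qquad\Omega_{x,-x}(t)=-M^{-1}u(x)\chi(t).$$

Let $Z_{x,-x}=0$. For $x'\ne-x$ let $Z_{x,x'}$ be the even part of $S'_X\Omega_{x,x'}$, where $X=\max\{|x|,|x'|\}$. Since $\chi\sim0$, we have $Z_{x,x'}\sim\Omega_{x,x'}$ for all $x$, $x'$. By (i) and (iv),
$$|Z_{x,x'}(t)|\le\frac{C\|\chi\|_\theta}M\,e^{\theta(|x|)+\theta(|x'|)}\big|u(x)u(x')\big|^{1/2}\big(\rho_x(t)\rho_{x'}(t)\big)^{1/2}.$$
Let $\rho(t)$ be the diagonal matrix with entries $\rho_x(t)$. Then $Z(t)=\rho(t)^{1/2}\tilde Z(t)\rho(t)^{1/2}$, where $\tilde Z(t)$ is self-adjoint with Hilbert--Schmidt norm at most $C\|\chi\|_\theta\|u\|_{2\theta}/M\le\frac12$. Hence
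$$\mu(t)=\rho(t)-Z(t)+\Omega(t)$$
is positive, of rank at most $\operatorname{rank}\rho(t)+\operatorname{rank}\Omega(t)$. It satisfies
\begin{equation}\label{mom}
\gamma_0\mu(t)\gamma_0=\mu(-t),\qquad\sum_tt^n\mu_{x,x'}(t)=\delta_{x,x'}m_n(x).
\end{equation}
By \eqref{tele}, for every polynomial $w$,
\begin{equation}\label{data}
\Tr\big(\gamma_0w(D)\mu(t)\big)=\sum_xw(-x)\,\mu_{-x,x}(t)=-M^{-1}w(0)\chi(t).
\end{equation}

\emph{The triple.} Take the Naimark dilation of $\mu$. On $\bigoplus_{t\in T}\operatorname{ran}\mu(t)$, let $\D$ act as $t$ on the $t$-th summand, and let $(\gamma\xi)_t=\gamma_0\xi_{-t}$. The map $J\xi=(\mu(t)^{1/2}\xi)_t$ is an isometry, and $\gamma J=J\gamma_0$. Put $p=JJ^*$.

Make the same construction for one \emph{extra summand}, with $\mathcal K=\C$, $D=0$, $\gamma_0=1$ and $\mu=\rho_0$. Our triple is the direct sum of the extra summand and of $M_j$ copies of the $j$-th summand, for all $j\ge0$. Its algebra is $\C p+\C(1-p)$.

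\emph{Growth.} In the $j$-th summand, an eigenvalue $t$ has multiplicity at most
$$2\cdot1_{\{2^j\le|t|\}}+\#\{x\in\Z:|x|\ge2^j,\ g(|x|)\le|t|\}.$$
This is finite, and for $t$ in a bounded set it vanishes for large $j$. So $\D$ has compact resolvent. Under the additional hypothesis of $3)$ we have $g(x)=x$ and $\theta=C\kappa\tw$. Then
$$n_\D(\lambda)\le C\lambda^3\sum_{2^j\le\lambda}M_j\le Ce^{C\kappa^2\tw(\lambda)}\qquad(\lambda\ge1),$$
which is $O(\NN(\lambda))$ by \eqref{small}.

\emph{Smoothness.} We have $\mu_{x,x}(t)\le\frac32\rho_x(t)+M^{-1}|u(x)\chi(t)|$. Since $\theta\ge3\tw$, the choice of $M$ shows that $\mu_{x,x}$ satisfies (iii) uniformly in $x$ and $j$. With $J'=\D J-JD$, this gives
$$\|E_iJ\xi_x\|+\|E_iJ'\xi_x\|\le Ce^{-\tw(|i-|x||)/2}.$$
By Schur's test $J'$ is bounded. So $J$ maps $\dom D$ into $\dom\D$, $J^*$ maps $\dom\D$ into $\dom D$, and $[\D,p]=J'J^*-JJ'^*$. Summing over $x$ and using subadditivity,
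$$\|E_i\,p\,E_{i'}\|+\|E_i[\D,p]E_{i'}\|\le Ce^{-\tw(|i-i'|)/4},$$
uniformly over the summands. As $\omega=o(\tw)$, the triple is $QC^\omega$.

\emph{The index.} The operators $J$ and $J^*$ preserve rapid decay. By \eqref{mom}, $J^*\D^nJ=m_n(D)$ on rapidly decreasing vectors. In particular $p\D p=JDJ^*$. Only the extra summand contributes to the kernel of $D$, and it contributes one even vector. So $\Ind(p\D^+p)=1$.

\emph{The local terms.} Let $\Pi_t$ be the eigenprojection of $\D$ at $t\in T$. It suffices to show that $\Tr(\gamma w_0\Pi_t)=0$ for every word $w_0$ in $p$ and $\D$. Powers of $\D$ at either end of the word contribute only powers of $\pm t$. Since $t\ne0$, we have $\Tr(\gamma\Pi_t)=0$. There remain the words
$$w_0=p\D^{n_1}p\cdots p\D^{n_r}p=Jw(D)J^*,\qquad w=m_{n_1}\cdots m_{n_r},$$
where $r\ge0$. On each summand $\Tr(\gamma w_0\Pi_t)=\Tr(\gamma_0w(D)\mu(t))$. By \eqref{data} and \eqref{tele}, the total is
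$$w(0)\rho_0(t)-\sum_{j\ge0}w(0)\chi_j(t)=0 .$$
This completes the proof of Theorem \ref{main}. \qed

\begin{thebibliography}{CPRS4}

\bibitem[ACDS]{ACDS} N. Azamov, A. Carey, P. Dodds, F. Sukochev, \emph{Operator integrals, spectral shift, and spectral flow}, Canad. J. Math. 61 (2009), 241--263.

\bibitem[ACS]{ACS} N. Azamov, A. Carey, F. Sukochev, \emph{The spectral shift function and spectral flow}, Comm. Math. Phys. 276 (2007), 51--91.

\bibitem[BMT]{BMT} R. Braun, R. Meise, B. A. Taylor, \emph{Ultradifferentiable functions and Fourier analysis}, Results Math. 17 (1990), 206--237.

\bibitem[CGRS]{CGRS} A. Carey, V. Gayral, A. Rennie, F. Sukochev, \emph{Index theory for locally compact noncommutative geometries}, Mem. Amer. Math. Soc. 231 (2014).

\bibitem[CPRS2]{CPRS2} A. Carey, J. Phillips, A. Rennie, F. Sukochev, \emph{The local index formula in semifinite von Neumann algebras I: Spectral flow}, Adv. Math. 202 (2006), 451--516.

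\bibitem[CPRS3]{CPRS3} A. Carey, J. Phillips, A. Rennie, F. Sukochev, \emph{The local index formula in semifinite von Neumann algebras II: The even case}, Adv. Math. 202 (2006), 517--554; arXiv:math/0411021.

\bibitem[CPRS4]{CPRS4} A. Carey, J. Phillips, A. Rennie, F. Sukochev, \emph{The Chern character of semifinite spectral triples}, J. Noncommut. Geom. 2 (2008), 141--193.

\bibitem[Ca]{Ca} L. Carleson, \emph{On Bernstein's approximation problem}, Proc. Amer. Math. Soc. 2 (1951), 953--961.

\bibitem[CT]{CT} J.-M. Combes, L. Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys. 34 (1973), 251--270.

\bibitem[Co1]{Co1} A. Connes, \emph{Entire cyclic cohomology of Banach algebras and characters of $\theta$-summable Fredholm modules}, $K$-Theory 1 (1988), 519--548.

\bibitem[Co2]{Co2} A. Connes, \emph{Compact metric spaces, Fredholm modules, and hyperfiniteness}, Ergodic Theory Dynam. Systems 9 (1989), 207--220.

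\bibitem[CM]{CM} A. Connes, H. Moscovici, \emph{The local index formula in noncommutative geometry}, Geom. Funct. Anal. 5 (1995), 174--243.

\bibitem[G]{G} E. Getzler, \emph{The odd Chern character in cyclic homology and spectral flow}, Topology 32 (1993), 489--507.

\bibitem[GMR]{GMR} M. Goffeng, B. Mesland, A. Rennie, \emph{Untwisting twisted spectral triples}, arXiv:1903.02463.

\bibitem[H]{H} N. Higson, \emph{The local index formula in noncommutative geometry}, in: Contemporary Developments in Algebraic $K$-Theory, ICTP Lecture Notes 15, 2004.

\bibitem[I]{I} A. E. Ingham, \emph{A note on Fourier transforms}, J. London Math. Soc. 9 (1934), 29--32.

\bibitem[JLO]{JLO} A. Jaffe, A. Lesniewski, K. Osterwalder, \emph{Quantum $K$-theory I. The Chern character}, Comm. Math. Phys. 118 (1988), 1--14.

\bibitem[JV]{JV} P. Julg, A. Valette, \emph{$K$-theoretic amenability for $SL_2(\mathbf Q_p)$, and the action on the associated tree}, J. Funct. Anal. 58 (1984), 194--215.

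\bibitem[Ko]{Ko} P. Koosis, \emph{The Logarithmic Integral I}, Cambridge University Press, 1988.

\bibitem[LS]{LS} T. Loring, H. Schulz-Baldes, \emph{The spectral localizer for even index pairings}, J. Noncommut. Geom. 14 (2020), 1--23.

\bibitem[Pu]{Pu} M. Puschnigg, \emph{Characters of Fredholm modules and a problem of Connes}, arXiv:math/0604528.

\end{thebibliography}

\end{document}
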